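\documentclass[12pt]{article}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\hw}{\hat{w}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{An asymptotically optimal bound for the ratio between ordinary and
uniform exponents of polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w_n$ and $\hw_n$ be the ordinary and uniform exponents which measure the
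values of integer polynomials of degree at most $n$ at a point of $\bbC^d$.
For $n=1$ and real points, the least ratio $w_n/\hw_n$ was studied by Jarn\'ik
and determined by Marnat and Moshchevitin. We treat all degrees. For every
$d\ge2$ and $n\ge1$, and for $\hw_n$ above an explicit threshold, we show that
the least ratio is $\big((\hw_n+1)/n^d\big)^{1/(d-1)}$ up to an additive error
of at most $2$. The bound therefore depends on the number of variables, and
not on the number of monomials. In one real variable we prove
$w_n-\hw_n\ge\frac12(\sqrt{w_n}-\sqrt n)^2$.
\end{abstract}

\section{Introduction}

A point which is well approximable at every scale must be much better
approximable at some scales. V.~Jarn\'ik \cite{Ja} made this quantitative for
linear forms in 1954, and A.~Marnat and N.~Moshchevitin \cite{MM} found the
optimal inequality for one linear form. In this paper we consider the same
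problem for polynomials of arbitrary degree.

Let $d,n\ge1$ be integers and let $\bt=(\theta_1,\dots,\theta_d)\in\bbC^d$. We
write $H(P)$ for the largest absolute value of a coefficient of a polynomial
$P$. Consider the system
\[
P\in\bbZ[X_1,\dots,X_d],\qquad \deg P\le n,\qquad H(P)\le H,\qquad
0<|P(\bt)|\le H^{-w}.
\]
The \emph{ordinary exponent} $w_n(\bt)$ is the supremum of the $w$ for which it
has a solution for arbitrarily large $H$. The \emph{uniform exponent}
$\hw_n(\bt)$ is the supremum of the $w$ for which it has a solution for all
large $H$. For $d=1$ these are the exponents of Mahler and of
Davenport--Schmidt. For $d\ge2$ the uniform exponent can be arbitrarily large.
We refer to \cite{KPW,KMWW} for the related notion of a vector which is singular
in degree $n$.

Suppose for the moment that $\bt$ is real with algebraically independent
coordinates. Jarn\'ik \cite{Ja} proved for $d\ge2$ that
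\begin{equation}\label{jarnik}
\frac{w_1(\bt)}{\hw_1(\bt)}\ge \hw_1(\bt)^{1/(d-1)}-3
\qquad\text{if }\ \hw_1(\bt)>(5d^2)^{d-1}.
\end{equation}
The theorem of Marnat and Moshchevitin, applied to the
$N=\binom{n+d}{d}-1$ non-constant monomials of degree at most $n$, gives
\begin{equation}\label{mm}
\hw_n(\bt)\le 1+\rho+\dots+\rho^{N-1},\qquad \rho=w_n(\bt)/\hw_n(\bt).
\end{equation}
This is optimal for $n=1$. For $n\ge2$ it ignores the relations between the
monomials, and it only gives a ratio of order $\hw_n^{1/(N-1)}$.

These relations are exploited in transcendence theory. In one variable,
Davenport and Schmidt \cite{DS} proved $\hw_n\le 2n-1$; for later
improvements see \cite{BS,Po}. In several variables, the criteria for algebraic
independence of Nesterenko \cite{Ne} and Philippon \cite{Ph} (see also
\cite[Chapter 8]{NP}) restrict the families of polynomials whose values obey
two-sided bounds. They involve the number of variables instead of $N$, with
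constants which are not meant to be sharp. Criteria in bounded degree which go
through the monomials, as \eqref{mm} does, were given by Chantanasiri
\cite{Ch}.

For $d\ge2$ and $\alpha>0$ put
\[
G(d,n,\alpha)=\left(\frac{\alpha+1}{n^d}\right)^{1/(d-1)}.
\]
Our main result extends \eqref{jarnik} to every degree, and shows that the
extension is optimal up to an absolute additive constant.

\begin{thm}\label{main}
Let $d\ge2$ and $n\ge1$. Let $\bt\in\bbC^d$ satisfy
$0<\hw_n(\bt)\le w_n(\bt)<\infty$, and put $G=G(d,n,\hw_n(\bt))$. Then
\begin{equation}\label{mainineq}
\frac{w_n(\bt)}{\hw_n(\bt)}\ge G-2\quad\text{if } G>11n^2,
\qquad\text{and}\qquad
\frac{w_n(\bt)}{\hw_n(\bt)}\ge \frac{G-1}{2}\quad\text{in all cases}.
\end{equation}
Conversely, for every real $g\ge5$ there are uncountably many $\bt\in\bbR^d$
with algebraically independent coordinates such that
\[
w_n(\bt)=(ng)^d-1,\qquad
\frac{w_n(\bt)}{\hw_n(\bt)}\le g\le G(d,n,\hw_n(\bt)).
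\]
\end{thm}

Thus, if $G(d,n,\alpha)>11n^2$, the infimum of $w_n/\hw_n$ over the points with
$\alpha\le\hw_n\le w_n<\infty$ lies between $G(d,n,\alpha)-2$ and
$G(d,n,\alpha)$. In particular
\[
w_n\ge(1-o(1))\left(\frac{\hw_n}{n}\right)^{d/(d-1)}\qquad(\hw_n\to\infty),
\]
and both the exponent and the constant are best possible.

The lower bounds come from the following more precise statement. Like
Nesterenko's criterion, and like the version of the Marnat--Moshchevitin theorem
proved by Nguyen, Po\"els and Roy \cite{NPR}, it concerns one family of
approximations and assumes nothing about the others.

\begin{thm}\label{crit}
Let $d,n\ge1$, let $\bt\in\bbC^d$ and let $0<\alpha\le\beta$. Suppose that for
every large $H$ there is $P\in\bbZ[X_1,\dots,X_d]$ with
\[
\deg P\le n,\qquad H(P)\le H,\qquad H^{-\beta}\le|P(\bt)|\le H^{-\alpha}.
\]
Put $\rho=\beta/\alpha$. Then
\begin{equation}\label{first}
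\alpha+1\le n^d\big(1+\rho+\dots+\rho^{d-1}\big)+n^d\rho^{d-1}.
\end{equation}
If $d\ge2$ and $G(d,n,\alpha)\ge11n^2$, then
\begin{equation}\label{second}
\alpha+1\le n^d\big(1+\rho+\dots+\rho^{d-1}\big)+n^d\rho^{d-2}.
\end{equation}
\end{thm}

For $d=1$, inequality \eqref{first} is the bound $\alpha\le 2n-1$ of Davenport
and Schmidt. Its leading term carries their factor $2$ in every dimension.
Inequality \eqref{second} removes this factor when $d\ge2$. For $d=2$ it reads
$\alpha+1\le n^2(\rho+2)$, which for $n=1$ is Jarn\'ik's optimal inequality.

In one variable Theorem \ref{crit} says nothing about the ratio, and we use a
different argument.

\begin{thm}\label{one}
Let $\xi$ be a transcendental real number with $w_n(\xi)<\infty$. Then
\[
w_n(\xi)-\hw_n(\xi)\ge\tfrac12\big(\sqrt{w_n(\xi)}-\sqrt n\big)^2 .
\]
\end{thm}

For example, if $w_n=2n$, then \eqref{mm} only separates the two exponents by a
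bounded amount, whereas Theorem \ref{one} separates them by more than $n/12$.

We do not determine the exact least ratio for $n\ge2$. An additive gap of at
most $2$ remains when $G>11n^2$, and a gap of roughly a factor $2$ remains when
$5\le G\le 11n^2$. We make no claim of optimality for Theorem \ref{one}.

In the proof, algebraic cycles take the place of the rational subspaces of
\cite{MM}. The induction on their dimension is the method of Nesterenko and
Philippon. We carry it out so that every error term is bounded, and this gives
\eqref{first}. That method always passes to polynomials of smaller height. The
new step, which gives \eqref{second}, is to start from an irreducible polynomial
with nearly maximal exponent and to pass first to a polynomial of \emph{larger}
height, chosen by its value per unit of degree. The use of two consecutive
coprime polynomials has its origin in the one-variable arguments of
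\cite{DS,BS}.

Section \ref{tools} contains the tools. Section \ref{examples} illustrates them
in one and two variables, and Section \ref{general} proves Theorem \ref{crit}
and the first part of Theorem \ref{main}. Theorem \ref{one} is proved in Section
\ref{onevar}. The points of the second part of Theorem \ref{main} are
constructed in Section \ref{constr}.

\section{Main tools}\label{tools}

The point $\bt$ is fixed, and all polynomials and cycles have bounded degree.
The constants implied by $O(\cdot)$, $\ll$ and $\asymp$ depend only on $\bt$,
the degree bounds and the other fixed parameters. In particular they never
depend on a height or on the variables $x$ and $\tau$ below.

\subsection{Families of small polynomials}

For a non-zero $P\in\bbZ[X_1,\dots,X_d]$ put
\[
h(P)=\log H(P),\qquad \ell(P)=-\log|P(\bt)|,\qquad v(P)=\ell(P)+h(P),
\]
with $\ell(P)=v(P)=\infty$ if $P(\bt)=0$. We have $h(P)\ge0$ and
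$v(P)\ge-O(1)$. The function $\ell$ is additive on products. By Gelfond's
lemma, $h$ and $v$ are additive up to $O(1)$. \emph{Irreducible} means
non-constant and irreducible in $\bbZ[X_1,\dots,X_d]$.

\begin{defn}
Let $m\ge1$ be an integer and let $0<\alpha\le\beta$. An
\emph{$(m,\alpha,\beta)$-family} consists of integer polynomials $P_x$, indexed
by the real numbers $x\ge x_0>0$, such that
\[
\deg P_x\le m,\qquad h(P_x)\le x,\qquad \alpha x\le\ell(P_x)\le\beta x .
\]
We then write $a=\alpha+1$, $b=\beta+1$ and $R=b/a$.
\end{defn}

The polynomials $P_x$ are not constant. We have $0<v(P_x)\le bx$ and
$1\le R\le\beta/\alpha$.

\begin{lem}\label{irred}
Given such a family, put $\beta_0=\limsup_{x\to\infty}\ell(P_x)/x$. For every
$b'<\beta_0+1$ there are infinitely many irreducible $Q$ with $\deg Q\le m$,
$Q(\bt)\ne0$ and $v(Q)\ge b'h(Q)$.
\end{lem}

\begin{proof}
We may assume $b'>1$. If there were only finitely many, then factoring $P_x$
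would give $v(P_x)\le b'h(P_x)+O(1)$. Hence $\ell(P_x)\le(b'-1)x+O(1)$, contrary
to $b'-1<\beta_0$.
\end{proof}

\subsection{Chow forms}

Let $0\le r\le d$. A \emph{cycle} of dimension $r$ will mean a polynomial
\[
F(u^0,\dots,u^r)=c_0F_1\cdots F_t,
\]
where each $u^i$ is a linear form on $\bbC^{d+1}$, where $c_0$ is a non-zero
integer, and where the $F_j$ are the Chow forms, with coprime integer
coefficients, of $\bbQ$-irreducible subvarieties of $\bbP^d$ of dimension $r$.
The $F_j$ need not be distinct. We call them the \emph{components} of $F$, and
we call such Chow forms \emph{prime cycles}. The \emph{support} $|F|$ is the
union of the subvarieties, and the \emph{degree} $\delta$ of $F$ is the sum of
their degrees. A cycle of dimension $-1$ is a non-zero integer.

We use the following classical facts; see \cite[Chapter 3]{GKZ},
\cite[Chapter 3]{NP} and \cite{Ph}.
\begin{itemize}
\item[(C1)] $F$ is a form of degree $\delta$ in the Pl\"ucker coordinates of
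$u^0\wedge\dots\wedge u^r$. It vanishes exactly when $u^0,\dots,u^r$ have a
common zero on $|F|$.
\item[(C2)] For general $u^1,\dots,u^r$ there are $c\in\bbC$ and unit vectors
$z_1,\dots,z_\delta$, representing points of $|F|$, such that
$F(u,u^1,\dots,u^r)=c\prod_j u(z_j)$.
\item[(C3)] Let $P$ be an integer form of degree $k\ge1$ which does not vanish
identically on any component of $F$. Then
\[
(F\cdot P)(u^1,\dots,u^r):=c^k\prod_{j=1}^{\delta}P(z_j)
\]
is a cycle of dimension $r-1$. If $r\ge1$, its degree is $k\delta$.
\end{itemize}
The integrality of the coefficients in (C3) is a consequence of Gauss's lemma.
We identify a polynomial of degree $k$ in $X_1,\dots,X_d$ with its
homogenization of degree $k$.

Choose unitary coordinates $z=(z_0,z')$ on $\bbC^{d+1}$ in which $(1,\bt)$ is a
multiple of $(1,0,\dots,0)$, and use the dual coordinates $(u_0,\dots,u_d)$ for
linear forms. For a unit vector $z$ put $\dist(z)=\|z'\|$. This is the
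projective distance from $z$ to $\bt$. For real $\tau\ge0$ let
\[
B_\tau=\{u:\ |u_0|\le e^{-\tau},\ |u_1|\le1,\dots,|u_d|\le1\}.
\]
For a cycle $F$ of dimension $r\ge0$ we define
\[
N_\tau(F)=\log\max_{B_\tau^{\,r+1}}|F(u^0,\dots,u^r)|,\qquad
\psi_F(\tau)=N_0(F)-N_\tau(F),
\]
and we let $s(F)\in[0,\infty]$ be minus the logarithm of the distance from
$\bt$ to $|F|$. For a non-zero integer $F$, we let $N_\tau(F)$ be the logarithm
of its absolute value.

Up to $O(1)$, the number $N_0(F)$ is the logarithmic height of $F$. So
$N_0(F)\ge-O(1)$. Gelfond's lemma, applied after rescaling the variables, shows
that $N_\tau$ is additive on products up to $O(1)$, uniformly in $\tau$.

\begin{lem}\label{psi}
Let $F$ be a cycle of dimension $r\ge0$ and degree $\delta$, and put $s=s(F)$.
\begin{itemize}
\item[(a)] The function $\psi_F$ is concave and non-decreasing, and
$0\le\psi_F(\tau)\le\delta\tau$.
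\item[(b)] $\psi_F(\tau)\ge\min(\tau,s)-O(1)$.
\item[(c)] If $s<\infty$, then $\psi_F(\tau)\le\psi_F(s)+O(1)\le\delta s+O(1)$
for all $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix a point of $B_0^{\,r+1}$ and multiply the coordinate $u_0$ of each of
its $r+1$ forms by a complex variable $t$. By (C1), $F$ becomes a polynomial
$f(t)$ of degree at most $\delta$. The function
$\tau\mapsto\log\max_{|t|\le e^{-\tau}}|f(t)|$ is convex by Hadamard's three
circles theorem, and its slopes lie in $[-\delta,0]$. The supremum of these
functions is $N_\tau(F)$, which therefore has the same properties.

(b) Let $z$ be a unit vector representing a point of $|F|$ nearest to $\bt$.
For $u\in B_\tau$ we have $|u(z)|\ll e^{-\min(\tau,s)}$. So each of
$u^0,\dots,u^r\in B_\tau$ can be moved by $O(e^{-\min(\tau,s)})$ to a form
vanishing at $z$. By (C1), $F$ vanishes at the new point. The mean value
theorem gives $N_\tau(F)\le N_0(F)-\min(\tau,s)+O(1)$.

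(c) For a unit vector $z$ we have
$\max_{u\in B_\tau}|u(z)|\asymp\max(e^{-\tau},\dist z)$. By (C2) and Gelfond's
lemma, for general $u^1,\dots,u^r$,
\begin{equation}\label{prod}
\max_{u\in B_\tau}|F(u,u^1,\dots,u^r)|\asymp
|c|\prod_{j=1}^\delta\max(e^{-\tau},\dist z_j).
\end{equation}
The right-hand side does not depend on $\tau$ for $\tau\ge s$. By continuity,
for all $u^1,\dots,u^r$ the maximum over $u\in B_s$ is at most a constant times
the maximum over $u\in B_\tau$. By (C1), the same holds for each of the $r+1$
arguments. Treating them in turn gives $N_s(F)\le N_\tau(F)+O(1)$ for
$\tau\ge s$. For $\tau\le s$, use (a).
\end{proof}

\subsection{B\'ezout's inequality}

\begin{lem}\label{bezout}
Let $P$ be an integer polynomial of degree $k\ge1$, and let $F$ be a cycle of
dimension $r\ge0$ and degree $\delta$.
\begin{itemize}
\item[(a)] There is a constant $C\ge0$ such that, if $F$ is prime and
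$v(P)<s(F)-C$, then $P$ does not vanish identically on $|F|$.
\item[(b)] Suppose that $F\cdot P$ is defined. If $\tau=0$ or
$0\le\tau\le v(P)$, then
\[
N_\tau(F\cdot P)\le(k-1)N_0(F)+N_\tau(F)+\delta h(P)+O(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
On the unit sphere, $P$ is Lipschitz with constant $O(H(P))$. If $P$ vanishes
at the point of $|F|$ nearest to $\bt$, it follows that
$e^{-v(P)}\ll e^{-s(F)}$. This proves (a).

For $\tau$ as in (b), the same estimate gives
$|P(z)|\ll H(P)\max(e^{-\tau},\dist z)$ for every unit vector $z$. Take general
$u^1,\dots,u^r\in B_\tau$. Formula \eqref{prod} with $0$ in place of $\tau$
gives $|c|\ll e^{N_0(F)}$. By (C3) and \eqref{prod},
\[
|(F\cdot P)(u^1,\dots,u^r)|\ll|c|^{k-1}H(P)^\delta e^{N_\tau(F)},
\]
and (b) follows by continuity.
\end{proof}

The next notion expresses that a cycle which is close to $\bt$ has large
height.

\begin{defn}
A number $E\in(0,1]$ is \emph{admissible for $(r,\delta)$} if
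\begin{equation}\label{adm}
(1-E)N_0(F)+EN_\tau(F)\ge-O(1)
\end{equation}
for all $\tau\ge0$ and all cycles $F$ of dimension $r$ and degree at most
$\delta$.
\end{defn}

For $r\ge0$, condition \eqref{adm} says that $N_0(F)\ge E\psi_F(\tau)-O(1)$. It
remains true when $E$ is decreased. By additivity it is enough to check it for
prime cycles. In dimension $-1$ the degree plays no role, and $E=1$ is
admissible.

\begin{lem}\label{pair}
Let $P$ and $Q$ be integer polynomials of degrees $k\ge1$ and $k'\ge1$.
\begin{itemize}
\item[(a)] If $E$ is admissible for $(d-1,k)$, then $Ev(P)\le h(P)+O(1)$.
\item[(b)] Let $d\ge2$, and suppose that $P$ and $Q$ have no common irreducible
factor. Put $T=k'h(P)+kh(Q)$. Then there is a cycle $Y$ of dimension $d-2$ and
degree $kk'$ with
\[
N_\tau(Y)\le T-\tau+O(1)\qquad\text{for $\tau=0$ and for }
0\le\tau\le\min(v(P),v(Q)).
\]
If $E$ is admissible for $(d-2,kk')$, then $E\min(v(P),v(Q))\le T+O(1)$.
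\end{itemize}
\end{lem}

\begin{proof}
The Chow form of $\bbP^d$ is $\Delta=\det(u^0,\dots,u^d)$, and
$N_\tau(\Delta)=-\tau+O(1)$. Lemma \ref{bezout}(b) gives
$N_\tau(\Delta\cdot P)\le h(P)-\tau+O(1)$ for $\tau=0$ and for
$0\le\tau\le v(P)$. A second application gives the stated bound for
$Y=(\Delta\cdot P)\cdot Q$. The inequalities involving $E$ follow by inserting
these bounds in \eqref{adm}.
\end{proof}

\subsection{Key lemma}

The next lemma is the inductive step. The idea of choosing the polynomial
according to the distance from $\bt$ to the cycle comes from \cite{Ph}.

\begin{lem}\label{key}
Let $(P_x)$ be an $(m,\alpha,\beta)$-family. Let $r\ge0$ and $\delta\ge1$.
Suppose that $E$ is admissible for $(r-1,m\delta)$ and that
\[
E'=\frac{Ea-\delta}{mb}>0 .
\]
\begin{itemize}
\item[(a)] If $F$ is a prime cycle of dimension $r$ and degree at most $\delta$,
and if $v(P_x)<s(F)-C$, then $N_0(F)\ge E'bx-O(1)$.
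\item[(b)] The number $E'$ is admissible for $(r,\delta)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ and $x$ be as in (a), and write $v=v(P_x)$, $h=h(P_x)$ and $s=s(F)$. By
Lemma \ref{bezout}(a), the cycle $F\cdot P_x$ is defined. We apply \eqref{adm}
to it with $\tau=v$, and use Lemma \ref{bezout}(b) at $0$ and at $v$. Since
$\deg P_x\le m$ and $N_0(F)\ge-O(1)$, we obtain
\begin{equation}\label{step}
mN_0(F)\ge E\psi_F(v)-\delta h-O(1).
\end{equation}
As $\delta\ge E$, we also have
\begin{equation}\label{gain}
Ev-\delta h=E\ell(P_x)-(\delta-E)h\ge(Ea-\delta)x=mE'bx .
\end{equation}
Lemma \ref{psi}(b) gives $\psi_F(v)\ge v-O(1)$, and (a) follows.

We turn to (b). Clearly $E'\le1$. Let $F$ be any prime cycle of dimension $r$
and degree at most $\delta$. Then $s=s(F)$ is finite, since otherwise (a) would
hold for all $x$. If $s\le bx_0+C+1$, then $\psi_F$ is $O(1)$ by Lemma
\ref{psi}(c), and there is nothing to prove. Otherwise take $x=(s-C-1)/b$. Then
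$v\le bx<s-C$, so \eqref{step} and \eqref{gain} hold.

Put $\mu=\psi_F(s)/s$. By Lemma \ref{psi} we have $1-O(1/s)\le\mu\le\delta$,
and $\psi_F(v)\ge\mu v$ by concavity. Since $h\le s$, we have
$\delta h\le\mu\delta h+O(1)$. Therefore
\[
mN_0(F)\ge\mu(Ev-\delta h)-O(1)\ge\mu mE'bx-O(1)=mE'\psi_F(s)-O(1).
\]
Lemma \ref{psi}(c) completes the proof.
\end{proof}

Write $S_j(t)=1+t+\dots+t^{j-1}$, with $S_0=0$.

\begin{prop}\label{measure}
Suppose that an $(m,\alpha,\beta)$-family exists. For $0\le j\le d$ and
$\delta\ge1$ put
\[
E(j,\delta)=\frac1{(mR)^{j}}\left(1-\frac{\delta\,m^{j-1}S_j(R)}{a}\right).
\]
If $E(j,\delta)>0$, then $E(j,\delta)$ is admissible for $(j-1,\delta)$. If
moreover $j\ge1$, then the conclusion of Lemma \ref{key}(a) holds with $r=j-1$
and $E'=E(j,\delta)$.
\end{prop}

\begin{proof}
We have $E(0,\delta)=1$. For $j\ge1$, a direct computation gives
\[
E(j,\delta)=\frac{aE(j-1,m\delta)-\delta}{mb}.
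\]
So $E(j,\delta)>0$ implies $E(j-1,m\delta)>0$, and Lemma \ref{key} applies by
induction on $j$.
\end{proof}

\section{Examples: one and two variables}\label{examples}

This section is only a guide to the general proof and is not used later. To
simplify it, suppose that we have an $(n,\alpha,\beta)$-family and infinitely
many irreducible polynomials $Q$ of degree at most $n$ with
$\ell(Q)=\beta h(Q)$.

\subsection{One variable}

Here Proposition \ref{measure} is a lower bound for the distance from $\bt$ to
algebraic numbers. If $a>n$, it says that $(a-n)/(nb)$ is admissible for
$(0,n)$. Lemma \ref{pair}(a), applied to $Q$, shows that this number is at most
$1/b$. Hence $a\le 2n$, which is the bound of Davenport and Schmidt.

\subsection{Two variables}

We use a pattern of three polynomials $P,Q,Q'$. Let $Q$ be as above, of degree
$k$, and let $P=P_x$ with $x$ slightly smaller than $h(Q)$.

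The powers of $Q$ of degree at most $n$ have $\ell\le n\beta x/k$, up to
$O(1)$. So for $y$ slightly larger than $n\rho x/k$, where
$\rho=\beta/\alpha$, the polynomial $P_y$ has another small irreducible factor
$Q'$, of degree $k'$ say. If the three curves have no common point and $v(P)$
is the least of the three values of $v$, their resultant gives
\[
v(P)\le kk'h(P)+nk'h(Q)+nkh(Q')+O(1).
\]
The degree $k$ cancels in the last term, and we get
$\alpha+1\le n^2(2+\rho)$. This is \eqref{second}.

The difficulty is that the curves may meet. We avoid it by a dichotomy. If
$v(P)$ is small, then some component of $Q=Q'=0$ is too close to $\bt$ to lie
on $P=0$, and we use that component alone. If $v(P)$ is large, then the pair
$P,Q$ already gives the inequality.

\section{Arbitrary dimension}\label{general}

We keep the hypothesis of Theorem \ref{crit}. It provides an
$(n,\alpha,\beta)$-family $(P_x)$. Let $\beta_0\in[\alpha,\beta]$ be as in
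Lemma \ref{irred}. The right-hand sides of \eqref{first} and \eqref{second} are
continuous and non-decreasing in $\rho$, so it is enough to prove both
inequalities with $\beta_0/\alpha$ in place of $\rho$.

Fix $\varepsilon\in(0,1)$. From now on we put
\[
\beta=\beta_0+\varepsilon/2,\qquad\rho=\beta/\alpha .
\]
After increasing $x_0$, the $P_x$ still form an $(n,\alpha,\beta)$-family. It
suffices to prove \eqref{first} and \eqref{second} for this $\rho$, with the
right-hand sides multiplied by $1+\varepsilon$. Since
$b<(1+\varepsilon)(\beta_0+1)$, Lemma \ref{irred} gives irreducible polynomials
$Q$ of degree at most $n$, with $v(Q)$ finite and arbitrarily large, such that
\begin{equation}\label{special}
h(Q)\le(1+\varepsilon)\,v(Q)/b .
\end{equation}

\subsection{Proof of inequality \eqref{first}}

Consider
\[
E(d,n)=(nR)^{-d}\big(1-n^dS_d(R)/a\big).
\]
If it is positive, it is admissible for $(d-1,n)$, and then Lemma
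\ref{pair}(a) and \eqref{special} give $E(d,n)\le(1+\varepsilon)/b$. This
inequality is trivial if $E(d,n)\le0$. Since $b=Ra$, it reads
\[
a\le n^dS_d(R)+(1+\varepsilon)n^dR^{d-1}.
\]
As $R\le\rho$, this proves \eqref{first}.\qed

\subsection{Proof of inequality \eqref{second}}

Let $d\ge2$ and $G(d,n,\alpha)\ge11n^2$. Comparing coefficients gives, for
$t\ge0$,
\begin{equation}\label{binom}
S_d(t)+t^{d-1}\le(2t+1)^{d-1},\qquad S_d(t)+t^{d-2}\le(t+2)^{d-1}.
\end{equation}
So \eqref{first} implies $2\rho+1\ge11n^2$, and hence $\rho\ge5n^2$. Note that
$S_d(\rho)+\rho^{d-2}=S_{d-1}(\rho)+(1+\rho)\rho^{d-2}$. Suppose, for a
contradiction, that
\begin{equation}\label{contra}
a>(1+\varepsilon)\,n^d\big(S_{d-1}(\rho)+(1+\rho)\rho^{d-2}\big).
\end{equation}
Then $a>n^2(\rho+2)$, and so
\begin{equation}\label{sizes}
\rho\ge5n^2,\qquad\alpha\ge n^2\rho+1\ge6,\qquad b\ge2a .
\end{equation}
Moreover the number
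\[
E=E(d-1,n^2)=(nR)^{1-d}\big(1-n^dS_{d-1}(R)/a\big)
\]
is positive, so it is admissible for $(d-2,n^2)$.

Let $Q$ satisfy \eqref{special}, with $v(Q)$ large, and put $k=\deg Q$. There
is a constant $C_1>0$ such that every multiple $P$ of $Q$ of degree at most $n$
has $v(P)>v(Q)-C_1$. Put
\[
x=(v(Q)-C_1)/b .
\]
Since $v(P_x)\le bx$, the polynomial $Q$ does not divide $P_x$. By
\eqref{special},
\begin{equation}\label{Qx}
h(Q)\le(1+\varepsilon)x+O(1),\qquad\ell(Q)\ge(b-2)x .
\end{equation}
We claim that
\begin{equation}\label{claim}
Ebx\le(1+\varepsilon)\,n(1+\rho)x+O(1).
\end{equation}

\paragraph{First case: $v(P_x)\ge2ax$.}
By \eqref{sizes} we also have $v(Q)\ge2ax$. Lemma \ref{pair}(b), applied to $Q$
and $P_x$, gives
\[
2Eax\le nh(Q)+nh(P_x)+O(1)\le2(1+\varepsilon)nx+O(1).
\]
We multiply by $R/2$ and use $R\le\rho$. This gives \eqref{claim}.

\paragraph{Second case: $v(P_x)<2ax$.}
We first choose the third polynomial. Put
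\[
y=\frac{n\ell(Q)}{\alpha k}+1 .
\]
The degrees of the irreducible factors of $P_y$, counted with multiplicity, add
up to at most $n$. Their values of $\ell$ add up to at least $\alpha y$. So one
of these factors, say $Q'$ of degree $k'$, satisfies
\begin{equation}\label{next}
\frac{\ell(Q')}{k'}\ge\frac{\alpha y}{n}>\frac{\ell(Q)}{k},
\qquad h(Q')\le y+O(1).
\end{equation}
In particular $Q'\ne\pm Q$. Let $Y$ be the cycle attached to $Q$ and $Q'$ by
Lemma \ref{pair}(b), and let $T=k'h(Q)+kh(Q')$. Using $\ell(Q)=v(Q)-h(Q)$ and
\eqref{Qx}, we find
\begin{equation}\label{Tbound}
\begin{split}
T&\le nh(Q)+\frac{n\ell(Q)}{\alpha}+O(1)
 =\frac{nbx}{\alpha}+n\Big(1-\frac1\alpha\Big)h(Q)+O(1)\\
 &\le(1+\varepsilon)\,n\,\frac{b+\alpha-1}{\alpha}\,x+O(1)
 =(1+\varepsilon)\,n(1+\rho)x+O(1).
\end{split}
\end{equation}

Next we show that $s(Y)>2ax+C$ when $x$ is large. Suppose not. Put
$\tau=\min(\ell(Q),\ell(Q'))$. By \eqref{next} and \eqref{Qx},
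\[
\tau\ge\min(1,k'/k)\,\ell(Q)\ge kk'(b-2)x/n^2 .
\]
Lemma \ref{pair}(b) and $N_0(Y)\ge-O(1)$ give $\psi_Y(\tau)\ge\tau-T-O(1)$. On
the other hand, Lemma \ref{psi}(c) gives $\psi_Y(\tau)\le2kk'ax+O(1)$. Together
with \eqref{Tbound}, these yield
\begin{equation}\label{absurd}
kk'\left(\frac{b-2}{n^2}-2a\right)x\le2n(1+\rho)x+O(1).
\end{equation}
But $b-2=\rho\alpha-1$, and \eqref{sizes} gives both $\rho\alpha/n^2\ge5\alpha$
and $\rho\alpha/n^2\ge\rho^2$. Hence
\[
\frac{b-2}{n^2}-2a\ge\frac{5\alpha}{2}+\frac{\rho^2}{2}-1-2a
\ge\frac{\rho^2}{2}\ge\frac{5n\rho}{2}>2n(1+\rho).
\]
So \eqref{absurd} is false for large $x$.

Consequently $Y$ has a component $F$ with $s(F)>2ax+C>v(P_x)+C$. It has
dimension $d-2$ and degree at most $n^2$. By Proposition \ref{measure} and
Lemma \ref{key}(a),
\[
Ebx\le N_0(F)+O(1)\le N_0(Y)+O(1)\le T+O(1).
\]
With \eqref{Tbound}, this proves \eqref{claim} in the second case.

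\paragraph{Conclusion.}
Since $x$ can be arbitrarily large, \eqref{claim} gives
$Eb\le(1+\varepsilon)n(1+\rho)$. By the definition of $E$, this means
\[
a\le n^dS_{d-1}(R)+(1+\varepsilon)n^d(1+\rho)R^{d-2}.
\]
As $R\le\rho$, this contradicts \eqref{contra}. Theorem \ref{crit} is
proved.\qed

\subsection{Proof of the first part of Theorem \ref{main}}

Let $0<\alpha<\hw_n(\bt)$ and $\beta>w_n(\bt)$. By the definition of the two
exponents, the hypothesis of Theorem \ref{crit} holds. From \eqref{first} and
\eqref{binom} we get $G(d,n,\alpha)\le2\beta/\alpha+1$. If $G>11n^2$ and
$\alpha$ is close enough to $\hw_n(\bt)$, then \eqref{second} and \eqref{binom}
give $G(d,n,\alpha)\le\beta/\alpha+2$. Letting $\alpha\to\hw_n(\bt)$ and
$\beta\to w_n(\bt)$, we obtain \eqref{mainineq}.\qed

\section{Polynomials in one variable}\label{onevar}

Let $\xi$ be a transcendental real number. Denote by $\hat\lambda_k(\xi)$ the
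supremum of the $\lambda$ for which
\[
0<|y_0|\le Y,\qquad\max_{1\le j\le k}|y_0\xi^j-y_j|\le Y^{-\lambda}
\]
has an integer solution for every large $Y$. It is classical that
$\hat\lambda_1(\xi)=1$. Po\"els and Roy \cite{PR} proved that for $k\ge2$
\[
\hat\lambda_k(\xi)\le\Big(\frac k2+\frac{1-\log2}{2}\sqrt k+\frac13\Big)^{-1}.
\]
We only need the consequence
\begin{equation}\label{lam}
\hat\lambda_k(\xi)\le\frac2{k+1}\qquad(k\ge1).
\end{equation}

In the next lemma a polynomial is applied to the shifts of an approximation
vector. This device goes back to \cite{DS}. Other inequalities between the same
exponents can be found in \cite{Sc}.

\begin{lem}\label{transfer}
If $w_n(\xi)<\infty$, then for every $k\ge1$
\[
\big(w_n(\xi)-\hw_n(\xi)\big)\,\hat\lambda_k(\xi)\ge\frac{w_n(\xi)}{n+k}-1 .
\]
\end{lem}

\begin{proof}
We may assume $w_n(\xi)>n+k$. Take $0<\alpha<\hw_n(\xi)$ and $\beta>w_n(\xi)$,
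and an $(n,\alpha,\beta)$-family $(P_x)$. Put $\kappa=1/(n+k)-1/\beta>0$.

Let $q$ be a large real number. By Dirichlet's theorem there are integers
$z_0,\dots,z_{n+k}$ with
\[
1\le z_0\le e^q,\qquad|z_0\xi^j-z_j|\ll e^{-q/(n+k)}\quad(0\le j\le n+k).
\]
Since $\xi$ is irrational, $z_0$ tends to infinity with $q$. Put
$x=(\log z_0)/\beta$, write $P_x=\sum_ic_iX^i$, and define the integers
$y_j=\sum_ic_iz_{i+j}$ for $0\le j\le k$. As $x\le q/\beta$, we have
\[
y_j=z_0P_x(\xi)\xi^j+O(e^{-\kappa q}),\qquad
1\le|z_0P_x(\xi)|\le e^{(1-\alpha/\beta)q}.
\]
Hence $0<|y_0|\ll e^{(1-\alpha/\beta)q}$ and
$|y_0\xi^j-y_j|\ll e^{-\kappa q}$. This holds for every large $q$, so
$(1-\alpha/\beta)\hat\lambda_k(\xi)\ge\kappa$. It remains to multiply by
$\beta$ and to let $\alpha\to\hw_n(\xi)$ and $\beta\to w_n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Write $w=w_n(\xi)$ and $\hw=\hw_n(\xi)$, so that $w\ge\hw\ge n$. Put
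$t=\sqrt{nw}-n$. We have to show that $w-\hw\ge t^2/(2n)$.

If $t\ge1$, take $k=\lfloor t\rfloor$. Lemma \ref{transfer} and \eqref{lam}
give
\[
w-\hw\ge\frac{k+1}{2}\Big(\frac w{n+k}-1\Big)
\ge\frac t2\Big(\frac w{n+t}-1\Big)=\frac{t^2}{2n}.
\]
If $t<1$, we use \eqref{mm} with $N=n$. It gives $w\le n\rho^n$, where
$\rho=w/\hw$. Hence
\[
w-\hw\ge n(\rho-1)\ge\log\frac wn=2\log\Big(1+\frac tn\Big)\ge\frac tn
\ge\frac{t^2}{2n}.\qedhere
\]
\end{proof}

\section{Construction of points with nearly minimal ratio}\label{constr}

We now prove the second part of Theorem \ref{main}. The small polynomials will
be powers of linear ones. The main point is to show that no other polynomial
does better, and for this we use Proposition \ref{measure} again.

\subsection{The points}

Let $d\ge2$, $n\ge1$ and $g\ge5$. Put $r=ng$. For $i\ge1$ put
$m_i=\lfloor r^i\rfloor$ and $t_i=r^i\log2$. Given signs
$\sigma_i\in\{-1,1\}$, define
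\[
\theta_j=\sum_{\substack{i\ge1\\ i\equiv j\bmod d}}\sigma_i2^{-m_i}
\qquad(1\le j\le d).
\]
Each coordinate ranges over an uncountable set, independently of the others. So
we can choose $\theta_j$ transcendental over
$\bbQ(\theta_1,\dots,\theta_{j-1})$ for $j=1,\dots,d$ in turn. This gives
uncountably many points $\bt$ with algebraically independent coordinates. Fix
one of them.

For $i\equiv j\bmod d$, the partial sum of $\theta_j$ up to the index $i$ has
the form $p_i/2^{m_i}$, with $p_i$ odd and $|p_i|<2^{m_i}$. The polynomial
$L_i=2^{m_i}X_j-p_i$ is irreducible, and
\begin{equation}\label{Li}
h(L_i)=t_i+O(1),\qquad v(L_i)=r^dt_i+O(1),\qquad
\ell(L_i)=(r^d-1)t_i+O(1).
\end{equation}

\subsection{The ordinary exponent}

For large $x$, choose $i$ with $h(L_i)\le x<h(L_{i+1})$ and put $P_x=L_i$. By
\eqref{Li}, this is a $(1,\alpha,\beta)$-family whenever
$0<\alpha<(r^d-1)/r$ and $\beta>r^d-1$. We may therefore take $a$ slightly
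larger than $r^{d-1}$ and $b=ra$. Then $R=r$. Since $r-1\ge4n$, the number
$E(d-1,n)$ of Proposition \ref{measure}, with $m=1$, satisfies
\[
E(d-1,n)=r^{1-d}\Big(1-\frac{nS_{d-1}(r)}{a}\Big)
\ge r^{1-d}\Big(1-\frac n{r-1}\Big)\ge\frac34\,r^{1-d}.
\]
So $E=\frac34r^{1-d}$ is admissible for $(d-2,n)$.

Let $P$ be an irreducible polynomial of degree at most $n$, different from all
the $\pm L_i$. By Lemma \ref{pair}(b) and \eqref{Li}, there is a constant
$C_2\ge0$ such that for every $i\ge1$
\begin{equation}\label{last}
\min\Big(Ev(P),\ \tfrac34t_{i+1}\Big)\le h(P)+nt_i+C_2 .
\end{equation}
Let $i\ge1$ be the least index with $t_{i+1}\ge2(h(P)+C_2)$. Then
$t_i\le2h(P)+O(1)$. As $nt_i\le t_{i+1}/5$, the right-hand side of
\eqref{last} is less than $\frac34t_{i+1}$. So the minimum is $Ev(P)$, and
\[
v(P)\le\tfrac43(2n+1)r^{d-1}h(P)+O(1)\le r^dh(P)+O(1).
\]
The final bound also holds for the $L_i$, by \eqref{Li}. By factorization it
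holds for every non-zero integer polynomial of degree at most $n$. Together
with \eqref{Li}, this gives
\[
w_n(\bt)=r^d-1=(ng)^d-1 .
\]

\subsection{The uniform exponent}

Let $t_i\le x<t_{i+1}$ and put $j=\min(n,\lfloor x/t_i\rfloor)$. If $j=n$, then
$jt_i\ge nx/r=x/g$. Otherwise $jt_i\ge x/2\ge x/g$. In both cases the
polynomial $L_i^{\,j}$ has degree at most $n$, and
\[
h(L_i^{\,j})\le x+O(1),\qquad\ell(L_i^{\,j})\ge(r^d-1)x/g-O(1).
\]
Hence $\hw_n(\bt)\ge w_n(\bt)/g$. It follows that
$\hw_n(\bt)+1\ge n^dg^{d-1}$, that is, $G(d,n,\hw_n(\bt))\ge g$. This completes
the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BS} Y. Bugeaud and J. Schleischitz, \emph{On uniform approximation to
real numbers}, Acta Arith. \textbf{175} (2016), 255--268.

\bibitem{Ch} A. Chantanasiri, \emph{On the criteria for linear independence of
Nesterenko, Fischler and Zudilin}, arXiv:0912.4904.

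\bibitem{DS} H. Davenport and W. M. Schmidt, \emph{Approximation to real numbers
by algebraic integers}, Acta Arith. \textbf{15} (1969), 393--416.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{Ja} V. Jarn\'ik, \emph{Contribution \`a la th\'eorie des approximations
diophantiennes lin\'eaires et homog\`enes}, Czechoslovak Math. J. \textbf{4}
(1954), 330--353.

\bibitem{KMWW} D. Kleinbock, N. Moshchevitin, J. Warren and B. Weiss,
\emph{Singularity, weighted uniform approximation, intersections and rates},
arXiv:2409.15607.

\bibitem{KPW} S. Kristensen, S. H. Pedersen and B. Weiss, \emph{Some remarks on
Mahler's classification in higher dimension}, arXiv:1606.06064.

\bibitem{MM} A. Marnat and N. G. Moshchevitin, \emph{An optimal bound for the
ratio between ordinary and uniform exponents of Diophantine approximation},
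Mathematika \textbf{66} (2020), 818--854.

\bibitem{Ne} Yu. V. Nesterenko, \emph{A sufficient criterion for algebraic
independence of numbers}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1983),
no.~4, 63--68.

\bibitem{NP} Yu. V. Nesterenko and P. Philippon (eds.), \emph{Introduction to
algebraic independence theory}, Lecture Notes in Math. \textbf{1752}, Springer,
2001.

\bibitem{NPR} N. A. V. Nguyen, A. Po\"els and D. Roy, \emph{A transference
principle for simultaneous rational approximation}, arXiv:1908.11777.

\bibitem{Ph} P. Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique},
Publ. Math. IH\'ES \textbf{64} (1986), 5--52.

\bibitem{Po} A. Po\"els, \emph{On uniform polynomial approximation},
arXiv:2405.07219.

\bibitem{PR} A. Po\"els and D. Roy, \emph{Simultaneous rational approximation to
successive powers of a real number}, Trans. Amer. Math. Soc. \textbf{375}
(2022); arXiv:2109.14141.

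\bibitem{Sc} J. Schleischitz, \emph{An equivalence principle between polynomial
and simultaneous Diophantine approximation}, arXiv:1704.00055.

\end{thebibliography}

\end{document}
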